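# Non-resonance for all parameters, and positive entropy, in the spatial isosceles three-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** On each compact energy surface of the spatial isosceles three-body problem, the Euler orbit and a symmetric brake orbit form a Hopf link. Non-resonant links of this kind were known in perturbative regimes. We prove that every such link is non-resonant, for all parameters. We deduce quadratic growth of periodic orbits of each of four symmetry types, with prescribed linking numbers. We also prove that, for all but countably many mass ratios, the compact energy surfaces near the critical energy have positive topological entropy. This answers a question of Marco in that range.

## 1. Introduction

After reduction and rescaling, the problem has the Hamiltonian

$$H=\tfrac12(p_r^2+p_z^2)+V,\qquad V=\frac1{2r^2}-W,\qquad W=\frac\beta r+\frac{1-\beta}{D},\qquad D=\sqrt{r^2+\kappa z^2}.$$

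Here $\beta=\alpha/(\alpha+4)\in(0,1)$, where $\alpha$ is the mass ratio, and

$$\omega=\sqrt{1+7\beta},\qquad \kappa=\omega^2/(1-\beta).$$

We study the level $\mathfrak M=\{H=-(1-\mathfrak e^2)/2\}$. The parameters $(\beta,\mathfrak e)$ are those of [1]. The level is a three-sphere exactly when $(\beta,\mathfrak e)$ lies in

$$\mathcal D=\{\beta,\mathfrak e>0,\ \beta^2+\mathfrak e^2<1\}.$$

Levels with $\beta^2+\mathfrak e^2=1$ are called *critical*.

The *Euler orbit* is $\zeta_e=\mathfrak M\cap\{z=p_z=0\}$. A *brake orbit* is a periodic orbit whose velocity vanishes at two points. It has *type I* if these points lie on opposite sides of $z=0$, and *type II* otherwise. It is *simple* if its projection to the $(r,z)$-plane is a simple arc. An orbit is *$z$-symmetric* if its projection is invariant under $z\mapsto-z$.

Throughout, $\zeta_z\ne\zeta_e$ denotes a simple $z$-symmetric brake orbit. Let $\rho_e,\rho_z$ be the rotation numbers of $\zeta_e,\zeta_z$ in a global frame. The Hopf link $\zeta_e\cup\zeta_z$ is *non-resonant* if $(\rho_e-1)(\rho_z-1)\neq1$.

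### Previous results

- Hu, Liu, Ou, Salomão and Yu [1] proved that some $\zeta_z$ exists throughout $\mathcal D$, and that $\zeta_e\cup\zeta_z$ bounds an annular global surface of section. They found non-resonant links for very large mass ratios and nearly critical energies. *Assuming* non-resonance, they obtained infinitely many orbits of each of four symmetry types.
- Grotta-Ragazzo, Liu and Salomão [2] found non-resonant Hopf links for each $\beta$ and sufficiently small $\mathfrak e$.
- Hu, Liu, Ou, Qiao and Salomão [3] proved $\rho_e-1>\omega$. Using embedded contact homology, they showed that every compact level has infinitely many periodic orbits; see [4] for other potentials. Their twist interval concerns the relative winding of unspecified pairs of orbits, and does not decide non-resonance of $\zeta_e\cup\zeta_z$.
- Marco [5, Problem 6] asked whether the topological entropy is positive on the compact levels. This is stated as open in [3]. The classical constructions of chaotic motion [6, 7] are perturbative, with a light third body or small angular momentum.

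### New results

**Theorem A.** *Let $(\beta,\mathfrak e)\in\mathcal D$, and put*

$$c=\frac{14\beta\mathfrak e}{3+28\beta},\qquad \nu=\sqrt{\frac{\omega^2-c^2/4}{1-c^2}}.$$

*Every simple $z$-symmetric brake orbit $\zeta_z\neq\zeta_e$ satisfies*

$$\frac1{\rho_e-1}\le\frac1\nu<\frac1\omega<\rho_z-1 .$$

*In particular, $\zeta_e\cup\zeta_z$ is always non-resonant.*

The main new point is the last inequality. The first is an explicit form of the bound in [3].

**Theorem B.** *In the setting of Theorem A, let $p,q$ be coprime positive integers with $(\rho_e-1)^{-1}<q/p<\rho_z-1$. This holds, for example, if $\omega\le p/q<\nu$. The following orbits exist, each with linking number $p$ with $\zeta_e$ and $q$ with $\zeta_z$:*

1. *if $q$ is even, a $z$-symmetric brake orbit;*
2. *if $q$ is odd, a $z$-symmetric periodic orbit that is not a brake orbit;*
3. *if $q$ and $p$ are odd, a type I brake orbit that is not $z$-symmetric;*
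4. *if $p$ is even, a type II brake orbit.*

*On every compact level, the number of orbits of each of these four kinds with period at most $t$ grows at least quadratically in $t$.*

**Theorem C.** *For all but countably many $\beta\in(0,1)$, the point $(\beta,\sqrt{1-\beta^2})$ has a neighbourhood $\mathcal U$ such that the flow on $\mathfrak M$ has positive topological entropy for all parameters in $\mathcal U\cap\mathcal D$. For these parameters the number of periodic orbits grows exponentially with the period.*

Thus the entropy is positive on an open subset of $\mathcal D$ whose closure contains the whole critical arc. Marco's question remains open for the rest of $\mathcal D$.

The mechanism behind Theorem C is as follows. On a critical level, the orbits reaching height $L$ meet the section in a disc of area about $1/L$. This disc returns to meet itself within $O(L)$ iterates, but a single iterate twists it about $L^{3/2}$ times. We show that the other iterates cannot undo this twist.

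## 2. Proof of Theorem A

Put $u=1/r$ and $\theta(t)=\int_0^tu^2\,dt$. Dots denote $d/dt$ and primes $d/d\theta$. The equations of motion are

$$\ddot r=(u^4-a)r,\qquad \ddot z=-bz,\qquad a=\frac\beta{r^3}+\frac{1-\beta}{D^3},\qquad b=\frac{\omega^2}{D^3}. \tag{1}$$

For a vector $\mathbf n=(n_r,n_z)$,

$$\nabla^2(D^{-1})(\mathbf n,\mathbf n)=\frac{3(rn_r+\kappa zn_z)^2}{D^5}-\frac{n_r^2+\kappa n_z^2}{D^3}.$$

The same formula with $\kappa=0$ applies to $1/r$. Together with Cauchy–Schwarz and $D\ge r$, this gives

$$\nabla^2W(\mathbf n,\mathbf n)\le2(an_r^2+bn_z^2),\qquad W_{rr}\ge-a,\qquad W_{rz}>0\ \text{ for }z>0,\qquad 0<b\le\omega^2a. \tag{2}$$

We use Jacobi's identity: if $g>0$ and $\ddot g=Gg$, then

$$\int(\dot\xi^2+G\xi^2)\,dt=\int g^2\Big(\frac d{dt}\frac\xi g\Big)^2dt+\Big[\xi^2\frac{\dot g}g\Big]. \tag{3}$$

Write $\mathbf q=(r,z)$ along $\zeta_z$. The reflection $z\mapsto-z$ reverses the simple arc traced by $\mathbf q$, so the arc meets $z=0$ once, perpendicularly. Hence we may take the period to be $4T$, with

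$$z(0)=\dot r(0)=0,\qquad \dot{\mathbf q}(T)=0,\qquad z>0\text{ on }(0,T].$$

By (1), $\dot z>0$ on $[0,T)$. Put $\Theta=\theta(T)$.

For periodic $Q$, let $\operatorname{rot}(Q)=\lim_{t\to\infty}t^{-1}\arg(\dot y+iy)$, where $y\not\equiv0$ is a real solution of $\ddot y+Qy=0$. By Sturm comparison, it is nondecreasing in $Q$.

Let $\mathbf n(t)$ be the unit normal to the arc, with $\mathbf n(0)=(1,0)$. It is smooth through the brake times, since $\dot{\mathbf q}/(t-T)$ is smooth and nonzero near $T$. The next lemma is the classical equation of normal variation, in a form valid at brake points.

**Lemma 1.** *Let $Q=\nabla^2V(\mathbf n,\mathbf n)+3|\dot{\mathbf n}|^2$. Then $Q$ is even and $2T$-periodic, and $\rho_z-1=\frac{2T}\pi\operatorname{rot}(Q)$.*

*Proof.* The symmetries of $Q$ follow from those of the orbit.

In coordinates $(\delta\mathbf p,\delta\mathbf q)$, put $E_1=(\mathbf n,0)$ and $E_2=(-\dot{\mathbf n},\mathbf n)$. Since $\dot{\mathbf q}\cdot\mathbf n\equiv0$, both vectors are tangent to $\mathfrak M$. They form a symplectic frame of $T\mathfrak M/\mathbb RX_H$.

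In the global frame of [1, §5], the components of $E_1$ are a positive multiple of $-(\dot v,v)$, where $v=\dot{\mathbf q}\cdot(-n_z,n_r)$. The function $v$ has two simple zeros per period, so $E_1$ winds once positively. Hence $\rho_z-1$ is the rotation number in the frame $E_1,E_2$.

Write a linearized solution as $(\dot\xi,\xi)=y_1E_1+yE_2+\lambda X_H$, that is,

$$\xi=y\mathbf n+\lambda\dot{\mathbf q},\qquad \dot\xi=y_1\mathbf n-y\dot{\mathbf n}+\lambda\ddot{\mathbf q}.$$

Differentiating the first equation gives $y_1=\dot y$ and $\dot\lambda\dot{\mathbf q}=-2y\dot{\mathbf n}$. Now take the $\mathbf n$-component of $\ddot\xi=-\nabla^2V\xi$. Using $\ddot{\mathbf n}\cdot\mathbf n=-|\dot{\mathbf n}|^2$ and $\ddot{\mathbf q}\cdot\mathbf n=-\dot{\mathbf q}\cdot\dot{\mathbf n}$, we get $\ddot y+Qy=0$. ∎

**Lemma 2.** $\rho_z-1\ge\min(2\Theta/\pi,1)$.

*Proof.* Consider the curve $\mathbf N=(n_r\cos\theta,\ n_r\sin\theta,\ n_z)$ on the unit sphere. It satisfies $|\dot{\mathbf N}|^2=|\dot{\mathbf n}|^2+u^4n_r^2$. By (2),

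$$Q=3|\dot{\mathbf N}|^2-\nabla^2W(\mathbf n,\mathbf n)\ge3|\dot{\mathbf N}|^2-2(an_r^2+bn_z^2).$$

Apply (3) on $[0,T]$ with $(g,\xi)=(r,n_r)$ and with $(g,\xi)=(z,n_z)$. All boundary terms vanish, because $\dot r(0)=\dot r(T)=\dot z(T)=0$, $n_z(0)=0$, and $z$ has a simple zero at $0$. We obtain

$$\int_0^T(\dot n_r^2+u^4n_r^2)\,dt\ge\int_0^Tan_r^2\,dt,\qquad \int_0^T\dot n_z^2\,dt\ge\int_0^Tbn_z^2\,dt.$$

Therefore

$$\int_0^TQ\,dt\ge\int_0^T|\dot{\mathbf N}|^2dt\ge\ell^2/T,$$

where $\ell$ is the length of $\mathbf N|_{[0,T]}$.

Since $\mathbf N(t)\cdot\mathbf N(0)=n_r\cos\theta\le\cos\theta$ while $\theta\le\pi/2$, we have $\ell\ge\min(\Theta,\pi/2)$. So the mean of $Q$ is at least $k^2$, where $k=\min(\Theta,\pi/2)/T$.

Let $\lambda_0$ be the lowest eigenvalue of $-d^2/dt^2-Q$ under the condition $y(t+2T)=e^{2iTk}y(t)$. The test function $e^{ikt}$ shows that $\lambda_0\le0$. Since $0<k\le\pi/(2T)$, the standard description of the first Floquet band [8] gives $\operatorname{rot}(Q+\lambda_0)=k$. Hence $\operatorname{rot}(Q)\ge k$, and Lemma 1 applies. ∎

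**Lemma 3.** $\Theta>\pi/(2\omega)$.

*Proof.* Suppose $\Theta\le\pi/(2\omega)$. Then $\Theta<\pi/2$.

We first show that $\dot r\le0$ on $[0,T]$. The function $\xi=\dot r$ vanishes at both ends, and on $(0,T)$ it satisfies

$$\ddot\xi+V_{rr}\xi=W_{rz}\dot z>0.$$

In particular $\xi\not\equiv0$. Multiply by $\xi_+=\max(\xi,0)$ and integrate. Use $V_{rr}\le3u^4+a$, and then (3) with $g=r$. With $\gamma=\xi_+/r$, this gives

$$0\ge\int_0^T\big(\dot\xi_+^2-(3u^4+a)\xi_+^2\big)dt=\int_0^\Theta(\gamma'^2-4\gamma^2)\,d\theta .$$

Since $\gamma$ vanishes at both ends and $\Theta<\pi/2$, Wirtinger's inequality forces $\gamma\equiv0$. Thus $u'=-\dot r\ge0$ and $u'\not\equiv0$.

Now put $w=z/r$, so that $w'=r\dot z-z\dot r$. From (1),

$$u''+u=r^3a,\qquad w''+\big(1+r^4(b-a)\big)w=0,\qquad w(0)=w'(\Theta)=0.$$

By (2), $r^4(b-a)\le(\omega^2-1)r^4a=(\omega^2-1)(1+u''/u)$. Therefore

$$\int_0^\Theta(w'^2-\omega^2w^2)\,d\theta\le(\omega^2-1)\int_0^\Theta u''uz^2\,d\theta=-(\omega^2-1)\int_0^\Theta u'\,(uz^2)'\,d\theta<0 .$$

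But $w(0)=0$ implies $\int w'^2\ge(\pi/2\Theta)^2\int w^2\ge\omega^2\int w^2$. This is a contradiction. ∎

Lemmas 2 and 3 give $\rho_z-1>1/\omega$. Since $\nu>\omega$, the following lemma completes the proof of Theorem A.

**Lemma 4.** $\rho_e-1\ge\nu$.

*Proof.* Put $\mu=\omega^2-1$. By [1, proof of Proposition 7.11], $\rho_e-1=\operatorname{rot}(Q_e)$ in the time $\theta$, where $Q_e=1+\mu/(1+\mathfrak e\cos\theta)$.

Note that $2c=\mu\mathfrak e/(\mu+\frac34)$, and put $m=1+c\cos\theta$. Convexity of $s\mapsto1/s$ gives

$$Q_e-\frac14=\frac34+\frac\mu{1+\mathfrak e\cos\theta}\ge\frac{\mu+\frac34}{1+2c\cos\theta}\ge\frac{\mu+\frac34}{m^2}.$$

We have $(\sqrt m)''+\frac14\sqrt m=\frac14(1-c^2)m^{-3/2}$. So the equation with coefficient $\frac14+(\mu+\frac34)m^{-2}$ has the solutions $\sqrt m\exp(\pm ik\int d\theta/m)$, where $k^2=\omega^2-c^2/4$. Its rotation number is $k/\sqrt{1-c^2}=\nu$. Sturm comparison finishes the proof. ∎

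*Remark.* The proof applies unchanged, with $2c=\mu\mathfrak e/(\mu+\frac34)$, to $W=\sum c_j(r^2+\kappa_jz^2)^{-1/2}$, where $c_j>0$, $\kappa_j\ge0$, $\sum c_j=1$ and $\omega^2:=\sum c_j\kappa_j>1$. Here $b\le\omega^2a$ is Chebyshev's sum inequality. Potentials of this form occur in the hip-hop, pyramidal and anisotropic Kepler problems studied in [4].

## 3. The return map and Theorem B

Put $\epsilon=\sqrt{1-\beta}$, $x=\sqrt\kappa\,z$ and $Y=(u-\beta+i\dot r)/\epsilon$. Then $u=\beta+\epsilon\operatorname{Re}Y$ and $D^2=r^2+x^2$. The equations of motion and the energy relation become

$$\dot Y=iu^2Y-i\epsilon rD^{-3},\qquad \ddot x=-\omega^2xD^{-3}, \tag{4}$$

$$|Y|^2+\frac{\dot x^2}{\omega^2}-\frac2D=\frac{\beta^2+\mathfrak e^2-1}{\epsilon^2}. \tag{5}$$

On $\mathfrak M$, the variable $Y$ ranges over the disc $\Upsilon=\{|Y-\epsilon|\le\mathfrak e/\epsilon\}$. In particular $r$ is bounded away from $0$ and $\infty$.

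A point $y\in\Upsilon$ determines a state with $x=0$ and $\dot x\ge0$. Let $f(y)$ be the value of $Y$ at the next zero of $x$. By the symmetry $x\mapsto-x$, the iterates of $f$ describe all successive crossings. The map $f$ preserves the area form $r^2dA$. Time reversal gives $JfJ=f^{-1}$, where $Jy=\bar y$.

The map $f$ is analytic wherever the orbit returns, and it extends analytically across $\partial\Upsilon$. To see this, write $x=\dot x(0)\hat x$. The equations for $(Y,\hat x)$ depend analytically on $\dot x(0)^2$, which is a polynomial in $y,\bar y$, and the first positive zero of $\hat x$ is simple. For parameters in $\mathcal D$, $f$ is therefore a diffeomorphism of $\Upsilon$, and the return time is bounded.

*Proof of Theorem B.* We use the symmetry-line method of Birkhoff and DeVogelaere [9]. An interior point lies in $\operatorname{Fix}J$ exactly when its orbit crosses $z=0$ perpendicularly there. It lies in $\operatorname{Fix}(Jf)$ exactly when its orbit brakes before the next crossing.

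Blow up the fixed point $o\in\mathbb R$ of $f$ given by $\zeta_z$. The result is a closed annulus. Its universal cover is a strip, with deck generator $\tau$. Lift $f$ to $\tilde f$ by following the winding around $\zeta_z$ through the pages $\arg(p_z+iz)=\text{const}$.

By [1, Lemma 7.7], the rotation numbers of $\tilde f$ on the inner and outer boundaries are $\frac12(\rho_z-1)$ and $\frac12(\rho_e-1)^{-1}$. The total winding of a periodic orbit is its linking number with $\zeta_z$. Indeed, the circles $Y=\text{const}$ are pairwise unlinked, since they bound disjoint discs in the ball enclosed by $\mathfrak M$.

Write $q/(2p)=k/m$ in lowest terms, and put $g=\tau^{-k}\tilde f^m$. Then $g$ moves the two boundary lines in opposite directions.

Any lift $R$ of an involution $Jf^j$ reverses both boundary lines. It therefore has a fixed point, so the deck transformation $R^2$ is the identity. An orientation-reversing involution of a disc is conjugate to a reflection [10]. Applying this to the end compactification of the strip, $\operatorname{Fix}R$ is an arc joining the two boundary lines. The same holds for $Rg$.

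On the line where $g$ moves forward, the fixed point of $Rg$ lies behind that of $R$. On the other line it lies ahead. So the two arcs meet, at an interior fixed point of $g$. Consequently, each of $\operatorname{Fix}J$ and $\operatorname{Fix}(Jf)$ contains a point of least period $m$ and rotation number $k/m$.

*Suppose $q$ is even.* Then $m=p$ is odd. If $y\in\operatorname{Fix}J$ is the point just found, then $f^{(m-1)/2}y\in\operatorname{Fix}(Jf)$. Its orbit is a $z$-symmetric brake orbit. It closes after $2m$ crossings, so its linking numbers are $m=p$ and $2k=q$.

*Suppose $q$ is odd.* Then $m=2p$ and $k=q$. Both orbits close after $m$ crossings, so their linking numbers are $p$ and $q$.

If $y\in\operatorname{Fix}J$ and $f^jy\in\operatorname{Fix}(Jf)$, then $m$ divides $2j+1$, which is impossible. So the first orbit is $z$-symmetric and is not a brake orbit.

For the second orbit, $y\in\operatorname{Fix}(Jf)$, and $f^jy\in\operatorname{Fix}(Jf)$ exactly when $p$ divides $j$. Consecutive brake points are thus separated by $p$ crossings, which determines the type. A $z$-symmetric brake orbit is invariant under $(z,p_z)\mapsto(-z,-p_z)$, so its least period under $f$ is odd. Hence this orbit is not $z$-symmetric.

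Finally, all these periods are $O(p)$. Coprime pairs in each of the stated parity classes have positive density in the sector of admissible $(p,q)$, and this sector is open and nonempty by Theorem A. This gives quadratic growth. ∎

## 4. The critical level

From now on $\beta^2+\mathfrak e^2=1$. The right side of (5) is then zero, and $\Upsilon$ has radius $\sqrt{1+\beta}$. In this form the system also makes sense at $\epsilon=0$. The estimates in this section are uniform for $\epsilon$ in compact subsets of $[0,1)$.

Let $\Lambda(y)\in[0,\infty]$ be the supremum of $x$ on the first excursion from $y$. The orbit returns exactly when $\Lambda(y)<\infty$. Put

$$B_L=\{\Lambda\ge L\},\qquad C_L=\{\Lambda=L\}.$$

Call a Jordan curve *star-shaped* if every ray from some point inside it meets it exactly once.

**Lemma 5.** *There is exactly one point $P$ with $\Lambda(P)=\infty$. Setting $f(P)=\bar P$ makes $f$ an orientation- and area-preserving homeomorphism of $\Upsilon$. Moreover, there are constants $c_1,c_2,L_0>0$ such that the following hold for $L\ge L_0$.*

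(a) *$B_L$ is a closed disc bounded by $C_L$, of diameter $O(L^{-1/2})$ and area $(c_1+o(1))/L$. Also $f(B_L)=JB_L$.*

(b) *$C_L$ is star-shaped, and $\arg(y-P)$ changes by $O(1)$ along any subarc of $C_L$.*

(c) *The return maps of nearby critical or compact levels converge to $f$, uniformly on compact subsets of $\operatorname{int}\Upsilon$, as $\epsilon$ and the right side of (5) converge to their given values.*

(d) *For distinct interior points $y,y'$, let $\Psi(y,y')$ be a branch of $\arg\frac{f(y)-f(y')}{y-y'}$ that is continuous in $(\epsilon,y,y')$. Then $\Psi$ is symmetric, and*

$$\Psi(y,y')=(c_2+o(1))L^{3/2}\qquad\text{for }y\in C_L,\ y'\in B_L\setminus\{y\}.$$

*Proof.* **Coordinates near infinity.** Fix a large $x_0$. For $x\ge x_0$, (5) gives $|Y|^2\le2/x$.

The equation $\dot Y=iu^2Y$ describes Kepler motion with eccentricity $\epsilon|Y|/\beta$ and true anomaly $\arg Y$. Let $X$ have modulus $|Y|$ and argument equal to the mean anomaly. By the classical equation of the centre, $Y\mapsto X$ is a real-analytic change of coordinates near $0$. It is analytic in $\epsilon$ and commutes with conjugation. The first equation of (4) becomes

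$$\dot X=i\Omega X+x^{-3}h(X,1/x,\epsilon),\qquad \Omega=\beta^2\big(1-\epsilon^2|X|^2/\beta^2\big)^{3/2}, \tag{6}$$

with $h$ real-analytic.

Consider an orbit rising from $x=x_0$ at time $-t_0$ to its apex $x=L$ at time $0$. Put $\phi=1/x-1/L$. From (4),

$$\dot x^2=2\omega^2\phi\,(1+O(x^{-2})).$$

Integration gives

$$\int_{-t_0}^0x^{-3}dt=O(x_0^{-3/2}),\qquad \Phi:=\int_{-t_0}^0\Omega\,dt=\Big(\frac{\pi\beta^2}{2\sqrt2\,\omega}+o(1)\Big)L^{3/2}. \tag{7}$$

The apexes at height $L$ form the curve $|X|^2=2/\sqrt{L^2+r^2}$. Parametrized by $\vartheta=\arg X$, it satisfies $dX/d\vartheta=i\sqrt{2/L}\,e^{i\vartheta}(1+o(1))$.

**Variation along the apex curve.** Let $\delta$ denote $\partial/\partial\vartheta$ at fixed time. Put $\eta=\delta x$ and $M=\max_{[-t_0,0]}|\delta X|$. Then $\eta(0)=\dot\eta(0)=0$, and

$$\ddot\eta=k\eta+O(Mx^{-4}),\qquad 0\le k=\omega^2(2x^2-r^2)D^{-5}\le2\omega^2x^{-3}.$$

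The function $\phi$ also has zero Cauchy data at time $0$, and

$$\ddot\phi=2\dot x^2x^{-3}-\ddot x\,x^{-2}\ge k\phi+\tfrac12x^{-4}.$$

Comparison backward in time gives

$$|\eta|\le CM\phi,\qquad |\dot\eta|\le CM|\dot\phi|=O(Mx^{-5/2}).$$

Differentiating the energy relation $|X|^2=2/D-\dot x^2/\omega^2$ now gives $\delta\Omega=O(Mx^{-3})$. Hence $\delta\dot X=i\Omega\,\delta X+O(Mx^{-3})$. By (7), for large $x_0$ we have $M\le2|\delta X(0)|$ and

$$\delta X(-t_0)=e^{-i\Phi}\delta X(0)+O(Mx_0^{-3/2}).$$

At time $-t_0$ we also have $|dt_0/d\vartheta|=|\eta/\dot x|=O(Mx_0^{-1/2})$ and $\dot X=O(x_0^{-1/2})$. So the point $X_0$ at which the orbit meets the section $\{x=x_0,\ \dot x>0\}$ satisfies

$$\frac{dX_0}{d\vartheta}=i\sqrt{2/L}\;e^{i(\vartheta-\Phi)}\big(1+O(x_0^{-1})+o(1)\big),\qquad \frac{d\Phi}{d\vartheta}=O(L^{-1/2}). \tag{8}$$

**Proof of (a) and (c).** The backward flow defines an orientation-preserving analytic embedding $S$ of this section into $\Upsilon$. For $L\ge2x_0$ the curves (8) stay in a compact part of the section. Their images $C_L$ are therefore Jordan curves of diameter $O(L^{-1/2})$.

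The sets $\{\Lambda>L\}$ and $\{\Lambda<L\}$ are open and nonempty, and the second contains $\partial\Upsilon$. So they are the inside and the outside of $C_L$. The nested discs $B_L$ thus shrink to a single point $P$.

By invariance of $\oint\mathbf p\cdot d\mathbf q$, the area of $B_L$ equals the area enclosed by the apex curve, which is $(2\pi\beta^{-2}+o(1))/L$. Time reversal gives $f(C_L)=JC_L$. This proves (a) and the assertion about extending $f$.

Away from $P$, (c) is continuous dependence on parameters. A nearby return map is a homeomorphism, so it sends $B_L$ onto the disc bounded by the image of $C_L$. For large $L$ this disc is close to $\bar P$. This proves (c) near $P$.

**Proof of (b) and (d).** Let $\mathsf A$ be the derivative of $S^{-1}$ at $P$. Choose first $x_0$ and then $L_0$ large. By (8), the curve $\mathsf AC_L$ is, up to a similarity, as $C^1$-close to a round circle as we wish. Its outer normal is close to $e^{i(\vartheta-\Phi)}$.

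Hence $C_L$ is star-shaped. Also, for $y\in C_L$, the ray from $\mathsf Ay$ in the direction $e^{i(\vartheta-\Phi)}$ does not meet $\mathsf AB_L$ again. So for $y'\in B_L\setminus\{y\}$, the angle $\arg\mathsf A(y-y')-(\vartheta-\Phi)$ has a continuous branch in $(-\pi,\pi)$. Therefore

$$\arg(y-y')=\vartheta(y)-\Phi(y)+O(1), \tag{9}$$

where the error is a bounded continuous real function. Taking $y'=P$ completes (b).

The branch $\Psi$ exists because $f$ is an orientation-preserving homeomorphism of a disc. The difference $\Psi(y,y')-\Psi(y',y)$ is constant and antisymmetric, hence zero.

The point $y^*=Jf(y)$ lies on $C_L$, and $\vartheta(y^*)=-\vartheta(y)$. Applying (9) to $(y,y')$ and to $(Jf(y),Jf(y'))$ gives

$$\Psi(y,y')=\Phi(y)+\Phi(y^*)+O(1).$$

The choice of branch contributes only one additive constant, since the triples $(\epsilon,y,y')$ under consideration form a connected set. Now (7) gives (d). ∎

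## 5. A horseshoe when $P$ is not periodic

By an *annulus* we mean $A=\Delta'\setminus\operatorname{int}\Delta$, where $\Delta\subset\operatorname{int}\Delta'$ are closed Jordan discs. A *crossing* is a simple arc that joins the two boundary curves and otherwise lies in $\operatorname{int}A$. Every simple arc from $\Delta$ to the complement of $\Delta'$ contains one. A crossing is *straight* if it is a line segment.

For crossings $\gamma,\gamma'$, let $d_A(\gamma,\gamma')$ be the number of lifts of $\gamma'$ to the universal cover that meet a fixed lift of $\gamma$. This is essentially the annular distance of Masur and Minsky [11]. It is symmetric, invariant under homeomorphisms, and at most the number of components of $\gamma\cap\gamma'$.

The lifts of $\gamma'$ cut the cover into consecutive rectangles, and a lift of $\gamma$ lies in the relative interior of a block of $d_A(\gamma,\gamma')+1$ of them. Hence

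$$d_A(\gamma,\gamma'')\le d_A(\gamma,\gamma')+d_A(\gamma',\gamma'')+1. \tag{10}$$

Two straight crossings are at distance at most $1$. Also:

**(∗)** *A crossing contained in a star-shaped curve is at distance at most $3$ from every straight crossing.*

Indeed, the ray from the centre of the curve through the inner endpoint of the crossing contains a straight crossing, and it meets the curve only once.

**Proposition 6.** *Let $0<\epsilon<1$, and suppose $P$ is not periodic under $f$. Then the flow has positive topological entropy on all nearby compact levels.*

*Proof.* **Step 1: choice of scale.** Take $N$ large. Let $n\ge1$ be least with $f^n(B_N)\cap B_N\ne\emptyset$. Area preservation gives $n=O(N)$. Put $F=f^n$.

Since $F(P)\ne P$, there is a largest $L\ge N$ with $F(B_L)\cap B_L\neq\emptyset$. Write $B=B_L$. Then $n=O(L)$, and $F(B)$ meets $B$. For $0<|j|\le n$, the discs $f^j(B)$ and $B$ have disjoint interiors.

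Put $B^i=B_{(1-i/10)L}$ for $i=0,1,2,3$, so that $B=B^0\subset B^1\subset B^2\subset B^3$. For large $N$, the area of $B^3$ is less than twice that of $B$. Hence:

**(∗∗)** *For $0<|j|\le n$, no iterate of any $B^i$ contains $B\cup f^j(B)$.*

Let $A=B^2\setminus\operatorname{int}B^1$. For each $j$, choose a straight crossing $s_j$ of $f^j(A)$. Then $\sigma_j=f^{-j}(s_j)$ is a crossing of $A$. Changing the choice of $s_j$ changes distances by $O(1)$. All constants below are independent of $N$.

**Step 2: the first iterate twists strongly.** Take $s_0$ on a ray from $P$, and take $s_1=Js_0$. The argument around $\bar P$ is constant on $s_1$. By Lemma 5(d), it changes along $f(s_0)$ by

$$\big(c_2(0.9^{3/2}-0.8^{3/2})+o(1)\big)L^{3/2}$$

in absolute value.

The endpoints of a lift of $f(s_0)$ lie in a block of $d_A(\sigma_0,\sigma_1)+1$ rectangles cut out by lifts of $s_1$. By Lemma 5(b), their arguments differ by at most $2\pi d_A(\sigma_0,\sigma_1)+O(1)$. Thus, for some $c_3>0$,

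$$d_A(\sigma_0,\sigma_1)\ge c_3L^{3/2}.$$

**Step 3: the other iterates twist boundedly.** We claim that $d_A(\sigma_j,\sigma_{j+1})=O(1)$ for $0<|j|\le n$. Fix an open round disc $U\subset B_{L_0}$ centred at $P$. Put $y=f^j(P)$. This point is interior to $f^j(B)$, so it lies outside $B$.

Suppose $y\notin U$. Choose $s_j$ on the ray from $y$ pointing away from $P$, so that $s_j\subset\Upsilon\setminus U$. The map $f$ is analytic on a neighbourhood of this compact set. By Gabrielov's theorem, the fibres of a compact subanalytic family have uniformly boundedly many components [12, Theorem 3.14]. So the number of components of $f(s)\cap s'$ is bounded over all segments $s\subset\Upsilon\setminus U$ and $s'\subset\Upsilon$. The claim follows in this case.

Suppose $y\in U$. The curve $C_{\Lambda(y)}$ passes through $y$ and encloses $B$. By (∗∗), it is not contained in $f^j(B^2)$. It therefore contains a crossing $\gamma$ of $f^j(A)$. Both $\gamma$ and $f(\gamma)\subset JC_{\Lambda(y)}$ lie in star-shaped curves, so (∗) and (10) prove the claim.

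Combining Steps 2 and 3 with (10), we get

$$d_A(\sigma_{-n},\sigma_n)\ge c_3L^{3/2}-O(L). \tag{11}$$

**Step 4: the horseshoe.** Each disc $F^{\pm1}(B^i)$ meets $B$. By (∗∗), it neither contains $B$ nor lies in $B^2$. Its boundary therefore contains a crossing of $A$. Choose crossings

$$\gamma_+\subset F(\partial B),\qquad \gamma_0\subset F^{-1}(\partial B),\qquad \gamma_3\subset F^{-1}(\partial B^3).$$

Applying (∗) in $F^{-1}(A)$ and in $F(A)$ gives $d_A(\gamma_+,\sigma_{-n})\le3$ and $d_A(\gamma_0,\sigma_n)\le3$. By (11), we can fix $N$ so large that $d_A(\gamma_+,\gamma_0)\ge4$.

In the cover of $A$, let $\mathcal R$ be the region strictly between two consecutive lifts of $\gamma_+$. Three consecutive lifts $\ell_0,\ell_1,\ell_2$ of $\gamma_0$ meet both of these lifts. Each of the three therefore meets every path in $\mathcal R$ that joins the two boundary lines.

The arcs $\gamma_0$ and $\gamma_3$ are disjoint, so their lifts alternate. For $k=0,1$, let $S_k$ be the closed rectangle between $\ell_k$ and the next lift of $\gamma_3$. These two rectangles are disjoint, and every path as above traverses both.

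The arc $\gamma_+$ misses $F(A)$. Choose a compact neighbourhood $Z\subset A\setminus\gamma_+$ of $A\cap F(A)$ in $A$, and let $\tilde Z$ be its lift to $\mathcal R$. The projections $K_k$ of $\tilde Z\cap S_k$, for $k=0,1$, are disjoint compact sets.

Call a path *good* if it lies in $Z$ and joins the two boundary curves of $A$. The curve $F(\partial B^1)$ contains a good path. If a continuous map $G$ is uniformly close enough to $F$ on $A$, then

$$G(A)\cap A\subset Z,\qquad G(\gamma_0)\subset\operatorname{int}B^1,\qquad G(\gamma_3)\cap B^2=\emptyset .$$

For each $k\in\{0,1\}$, every good path has a subpath in $K_k$ joining $\gamma_0$ to $\gamma_3$. A further subpath is then mapped by $G$ onto a good path.

By induction and compactness, every sequence in $\{0,1\}^{\mathbb N}$ is the itinerary of a $G$-orbit with respect to $K_0,K_1$. This is a topological horseshoe in the sense of Kennedy and Yorke [13], and it has entropy at least $\log2$.

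By Lemma 5(c), we may take $G$ to be the $n$-th iterate of the return map of any nearby compact level. The return time on that level is bounded, so the flow has positive entropy. ∎

## 6. The point $P$ is rarely periodic

We now write $P_\epsilon$ and $f_\epsilon$.

**Lemma 7.** *The map $\epsilon\mapsto P_\epsilon$ is real-analytic on $[0,1)$. We have $P_0=0$, and $P_\epsilon\notin\mathbb R$ for small $\epsilon>0$.*

*Proof.* Use the time $s=\beta^2t$, and write $x=(9\omega^2/2\beta^4)^{1/3}s^{2/3}+\eta$. Consider continuous functions on $[s_0,\infty)$ with

$$\|(X,\eta)\|:=\sup_s\big(s^{3/4}|X|+s^{1/2}|\eta|\big)<1 .$$

For such functions, (4) and (6) take the form

$$X_s-iX=\mathcal R_1=O(s^{-2}),\qquad \eta_{ss}-\tfrac49s^{-2}\eta=\mathcal R_2=O(s^{-8/3}),$$

with $\mathcal R_1,\mathcal R_2$ analytic in $(X,\eta,\epsilon)$. We solve

$$X(s)=-\int_s^\infty e^{i(s-\varsigma)}\mathcal R_1\,d\varsigma,\qquad \eta(s)=\frac35\int_s^\infty\big(s^{-1/3}\varsigma^{4/3}-s^{4/3}\varsigma^{-1/3}\big)\mathcal R_2\,d\varsigma .$$

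The right sides are $O(s^{-1})$ and $O(s^{-2/3})$.

Regard $X$ as a real two-vector, and complexify $X$, $\eta$ and $\epsilon$, with $\epsilon$ near a given value. The kernels do not depend on $\epsilon$, so the bounds persist. The right sides define a holomorphic map of the unit ball into a ball of radius $O(s_0^{-1/6})$. For large $s_0$, Cauchy's estimates make it a contraction of the ball of radius $\frac12$. Its fixed point is holomorphic in $\epsilon$.

For real $\epsilon$, this solution is real and satisfies $X\to0$, $\dot x\to0$ and $x\to\infty$. It is therefore the escaping orbit of the critical level. Flowing back to the transverse section $x=0$ shows that $P_\epsilon$ is analytic.

Since $Y\to0$ on this orbit, (4) gives

$$P_\epsilon=i\epsilon\int_0^\infty e^{-i\theta}\,rD^{-3}\,dt .$$

In particular $P_0=0$. On this orbit, integrating the second equation of (4) from infinity shows that $(1+x)\dot x^2$ is bounded below by a positive constant. So the integrand is $O((1+t)^{-2})$, uniformly for small $\epsilon$.

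At $\epsilon=0$ we have $r=1$, $\theta=t$ and $\dot x=4(1+x^2)^{-1/4}$. By dominated convergence,

$$\lim_{\epsilon\to0}\frac{4\operatorname{Im}P_\epsilon}\epsilon=\int_0^\infty\frac{\cos t(x)}{(1+x^2)^{5/4}}\,dx,\qquad t(x)=\frac14\int_0^x(1+\xi^2)^{1/4}d\xi .$$

On $[0,1]$ we have $t<0.3$, so the integrand exceeds $0.39$. On $[1,3]$ we have $t\le\frac34\cdot10^{1/4}<\pi/2$, so it is positive. The remaining part is at most $\int_3^\infty x^{-5/2}dx<0.13$ in absolute value. The limit is therefore positive. ∎

**Proposition 8.** *The point $P_\epsilon$ is periodic under $f_\epsilon$ for at most countably many $\epsilon$.*

*Proof.* Fix $n\ge1$. Let $U_n\subset(0,1)$ be the open set where $f_\epsilon^j(P_\epsilon)\ne P_\epsilon$ for $1\le j<n$. On $U_n$, the function

$$f_\epsilon^n(P_\epsilon)-P_\epsilon=f_\epsilon^{n-1}(\bar P_\epsilon)-P_\epsilon$$

is analytic. It suffices to show that it does not vanish identically on any component $I$ of $U_n$. For $n=1$ we have $I=(0,1)$, and this follows from Lemma 7.

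Let $n\ge2$, and suppose the function vanishes on $I$. For $\epsilon\in I$, the points $y_j=f_\epsilon^j(P_\epsilon)$, $0\le j<n$, are distinct and are permuted by $f_\epsilon$. Hence

$$\sum_{i\ne j}\Psi(y_i,y_j)\in2\pi\mathbb Z .$$

By continuity, this sum is constant on $I$.

Let $\epsilon$ decrease to the left endpoint $\epsilon_*$ of $I$. At $\epsilon_*$, the point $P$ has some period $k<n$. This follows from the definition of $U_n$ if $\epsilon_*>0$, and from $P_0=0=\bar P_0$ if $\epsilon_*=0$. By Lemma 5(c), each $y_j$ converges to an interior point. There are three kinds of terms in the sum.

- If $y_i$ and $y_j$ have different limits, the term stays bounded by continuity.
- If they have the same limit, different from $P_{\epsilon_*}$, the term stays bounded, because near that point $f_\epsilon$ is a smooth family of diffeomorphisms.
- If both tend to $P_{\epsilon_*}$, then $\Lambda(y_i)$ and $\Lambda(y_j)$ tend to $\infty$. The term tends to $+\infty$ by Lemma 5(d).

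The pair $(y_0,y_k)$ is of the third kind. So the sum tends to $+\infty$, a contradiction. ∎

*Proof of Theorem C.* Propositions 6 and 8 give the statement about entropy. By Katok's theorem [14], a smooth surface diffeomorphism with positive entropy has a hyperbolic horseshoe. Since return times on a compact level are bounded, the number of periodic orbits grows exponentially with the period. ∎

## References

1. X. Hu, L. Liu, Y. Ou, P. A. S. Salomão, G. Yu, *A symplectic dynamics approach to the spatial isosceles three-body problem*, arXiv:2308.00338.
2. C. Grotta-Ragazzo, L. Liu, P. A. S. Salomão, *Non-resonant Hopf links near a Hamiltonian equilibrium point*, arXiv:2503.03226.
3. X. Hu, L. Liu, Y. Ou, Z. Qiao, P. A. S. Salomão, *ECH constraints and twist dynamics in the spatial isosceles three-body problem*, arXiv:2602.24025.
4. X. Hu, Y. Ou, Z. Qiao, Y. Yang, *Relative periodic orbits in the Gutzwiller-type anisotropic Kepler problem and n-body problem*, arXiv:2608.12901.
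5. A. Albouy, H. E. Cabral, A. A. Santos, *Some problems on the classical n-body problem*, Celest. Mech. Dyn. Astron. 113 (2012); arXiv:1305.3191.
6. J. Moser, *Stable and Random Motions in Dynamical Systems*, Princeton University Press, 1973 (including the work of Sitnikov and Alekseev).
7. R. Moeckel, *Heteroclinic phenomena in the isosceles three-body problem*, SIAM J. Math. Anal. 15 (1984).
8. M. S. P. Eastham, *The Spectral Theory of Periodic Differential Equations*, Scottish Academic Press, 1973.
9. R. DeVogelaere, *On the structure of symmetric periodic solutions of conservative systems, with applications*, Contributions to the Theory of Nonlinear Oscillations IV, 1958.
10. A. Constantin, B. Kolev, *The theorem of Kerékjártó on periodic homeomorphisms of the disc and the sphere*, Enseign. Math. 40 (1994).
11. H. Masur, Y. Minsky, *Geometry of the complex of curves II*, Geom. Funct. Anal. 10 (2000).
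12. E. Bierstone, P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988).
13. J. Kennedy, J. A. Yorke, *Topological horseshoes*, Trans. Amer. Math. Soc. 353 (2001).
14. A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980).
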